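\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage{enumerate}
\usepackage[colorlinks=true]{hyperref}
\usepackage[capitalize,nameinlink]{cleveref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\E}{\mathbb{E}}
\renewcommand{\Pr}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\MM}{\mathcal{M}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\eps}{\varepsilon}
\newcommand{\one}{\mathbf{1}}
\newcommand{\cc}{\mathsf{cc}}
\newcommand{\infmax}{\textsc{Inf-Max}}
\newcommand{\norm}[1]{\left\lVert #1 \right\rVert}
\DeclareMathOperator{\artanh}{artanh}
\DeclareMathOperator{\val}{val}
\DeclareMathOperator{\Cov}{Cov}

\begin{document}

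\title{Influence Maximization in Ising Models\\ Above, At, and Below the Critical Temperature}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Which $k$ spins of an $n$-vertex Ising model should be pinned in order to maximize the expected total spin, up to an additive error $\eps$?
For constant $k$ and bounded degree, Chen and Mossel gave a linear-time algorithm at temperatures above the tree uniqueness threshold, and proved hardness for inverse-polynomial $\eps$ at temperatures below it.
We strengthen both results and show that the threshold itself is a third regime.
At high temperature, with uniqueness gap $\delta$, we solve the problem in time nearly linear in the input size times $(2k/\delta\eps)^{O(k)}$. The constant in the exponent is absolute, the degree may be unbounded, and the exponents of $1/\eps$ and $1/\delta$ are of optimal order.
At the critical temperature, the problem takes polynomial time for each fixed $k$, but it is $\mathsf{W}[1]$-hard and has no $f(k)\,n^{o(k)}$-time algorithm, even for $\eps=n^{1/2-\eta}$. The exponent $1/2$ is best possible.
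At low temperature, there is no polynomial-time algorithm even for $k=1$ and $\eps=cn$.
The lower bounds assume the randomized exponential time hypothesis or, at low temperature, only $\mathsf{RP}\neq\mathsf{NP}$.
\end{abstract}

\section{Introduction}

Suppose that $X\in\{\pm1\}^V$ is a random vector with $n=|V|$ coordinates, and that we may fix the values of $k$ of them. Given weights $a\in[-1,1]^V$, influence maximization is the problem
\begin{equation}\label{eq:problem}
\max_{\substack{S\subseteq V,\ |S|\le k\\ \sigma_S\in\{\pm1\}^S}}\ \E\left[\sum_{v\in V}a_vX_v \,\Bigg\vert\, X_S=\sigma_S\right].
\end{equation}
The basic case is $a=\one$, in which the goal is to make as many coordinates positive as possible. Problems of this kind were first analyzed for threshold and cascade processes on social networks \cite{KKT03,MR10}.

We study \eqref{eq:problem} when $X$ is drawn from an Ising model on a graph with $m$ edges and maximum degree at most $\Delta$. For ferromagnets with nonnegative fields, submodularity yields a $(1-1/e)$-approximation \cite{BKM19}; see also \cite{LL18}, and \cite{CMMS24} for a dynamical version. For couplings and fields of arbitrary signs, the strongest result we know of is due to Chen and Mossel \cite{CM24}. It is stated in terms of the tree uniqueness threshold $\beta_c=\artanh(1/(\Delta-1))$. Suppose that $(\Delta-1)\tanh|\beta_{uv}|\le1-\delta$ on every edge and that $k,\Delta,\delta$ are constants. Then their algorithm solves \eqref{eq:problem} with additive error $\eps$ in time $O(n)\cdot(1/\eps)^{O(1)}$. If the couplings may exceed $\beta_c$, they rule out running time polynomial in $n$ and $1/\eps$.

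Their theorem leaves three questions open. First, the exponent of $1/\eps$ that comes out of its proof has order at least $k\delta^{-2}\log^2\Delta$, so the bound deteriorates quickly near the threshold and at large degree. Is this necessary? Second, the theorem does not cover $\beta_c$ itself. Sampling is now known to take polynomial time there \cite{CCYZ25}. Does the linear-time algorithm extend to $\beta_c$ as well? Third, the hardness result concerns inverse-polynomial error, although the objective can be of order $n$. Is a coarse approximation possible at low temperature? We answer all three questions in the negative.

\begin{theorem}[Informal version of \cref{thm:alg,thm:critical,thm:low,thm:optimal}]
Consider Ising models whose couplings are at most $\beta$ in absolute value, and make standard complexity assumptions.
\begin{itemize}
\item If $\beta<\beta_c$ with gap $\delta$, then error $\eps$ can be achieved in time $\widetilde O(n+m)\cdot(2k/\delta\eps)^{O(k)}$, with absolute constants. Neither the exponent of $1/\eps$ nor that of $1/\delta$ can be made $o(k)$.
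\item If $\beta=\beta_c$, then time $(n/\eps)^{O(k)}$ suffices, but time $f(k)\,n^{o(k)}$ does not, even for $\eps=n^{1/2-\eta}$ with any fixed $\eta>0$.
\item If $\beta>\beta_c$, then polynomial time does not suffice even for $k=1$ and $\eps=cn$, for some constant $c>0$.
\end{itemize}
\end{theorem}

Thus, for constant error, the problem is fixed-parameter tractable in $k$ at high temperature, lies in (randomized) $\mathsf{XP}$ but is $\mathsf{W}[1]$-hard at the critical temperature, and is intractable already for $k=1$ at low temperature. The errors in the last two items are essentially the largest possible. Every feasible solution has error at most $2n$. At $\beta_c$, a recent theorem of Bencs et al.\ \cite{BGJ+26} implies that pinning nothing has error $O(k\sqrt n\log n)$; see Pei \cite{Pei26} for the removal of the logarithm in the ferromagnetic case.

Our algorithm follows the plan of \cite{CM24}, which is to split a solution into clusters that barely interact, evaluate all clusters, and select the best compatible ones. In \cite{CM24} this is done with balls in the graph, whose volume is exponential in $1/\delta$. We avoid balls. The influence of a pinning is the derivative of its log-probability when the external field is moved in the direction $a$, so it can be read off from $k$-vertex marginals of two Ising models. We declare two vertices to interact only if the weighted number of paths between them is large. Each vertex then interacts with only polynomially many others in $k/\delta\eps$. The details are in \cref{sec:alg}.

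The critical and low-temperature lower bounds come from one construction. We encode a hard problem in a small Ising model, where it produces a weak signal, and magnify the signal by attaching ferromagnets on random regular graphs. On $N$ vertices, these respond to a single spin with strength $\sqrt N$ at $\beta_c$ and with strength $N$ beyond $\beta_c$. The main obstacle is that a solution may ignore the encoded problem and pin spins inside the ferromagnets. We use the GHS inequality to show that, for a suitable choice of attachment points, this is always a loss. The proofs are in \cref{sec:hardness}. At low temperature we start from the theorem of Sly and Sun \cite{SS14}, and we reuse the idea in \cite{CM24} of comparing an unknown marginal with a known one. Hardness of approximating the magnetization itself was proved, with different gadgets, in \cite{GSV20}.

\section{Preliminaries}

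Graphs are finite and simple, and a path never repeats a vertex. For a graph $H$, we write $H[S]$ for the subgraph induced by $S$, and $\cc(H)$ for the collection of vertex sets of its components. Throughout, $\Delta\ge3$ and $d=\Delta-1$, so that $\Delta/d\le3/2$.

\subsection{Ising model}

An Ising model consists of a graph $G=(V,E)$, couplings $\beta\in\R^E$ and fields $h\in\R^V$. Its Gibbs distribution on $\{\pm1\}^V$ is
\[
\mu_{G,\beta,h}(\sigma)=\frac1Z\exp\Bigg(\sum_{uv\in E}\beta_{uv}\sigma_u\sigma_v+\sum_{v\in V}h_v\sigma_v\Bigg).
\]
As in \cite{CM24}, $\MM(\Delta,\gamma)$ denotes the family of models with maximum degree at most $\Delta$ and $d\tanh|\beta_{uv}|\le\gamma$ on every edge. The critical family is $\MM(\Delta,1)$. Conditioning on some spins deletes their vertices and changes the fields of their neighbors, so it preserves each family.

\subsection{Tree recursion, influence bounds, sampling}

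In this subsection the model lies in $\MM(\Delta,\gamma)$ with $\gamma\le1$, and $\theta=\gamma/d\le1/2$. Then $|\beta_{uv}|\le1.1\,\theta$, and hence $\sum_v|\beta_{uv}|<2$ for every $u$. Define
\[
L_u(G,h)=\frac12\log\frac{\Pr(X_u=+)}{\Pr(X_u=-)},
\qquad
\Gamma_G(u,v)=\sum_{\text{paths $P$ from $u$ to $v$}}\theta^{|P|},
\]
where $|P|$ is the number of edges. The kernel $\Gamma_G$ is symmetric and can only decrease when vertices are deleted. It satisfies $\Gamma_G(u,u)=1$, and $\Gamma_G(u,v)=\theta\sum_{w\sim u}\Gamma_{G-u}(w,v)$ for $v\ne u$. The next lemma is derived from Weitz's recursion \cite{Wei06}; its first-order bounds are standard, cf.\ \cite{CLV20}.

\begin{lemma}\label{lem:tree}
Let $\norm{a}_\infty\le1$ and $L(s)=L_u(G,h+sa)$.
\begin{enumerate}[(a)]
\item $|L'(s)|\le\sum_v\Gamma_G(u,v)$.
\item Pinning a vertex $v\neq u$ to either value changes $L_u$ by at most $3\Gamma_G(u,v)$.
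\item If $\gamma=1-\delta<1$, then $|L'(s)|\le3/(2\delta)$ and $|L''(s)|\le3/\delta^3$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $w_1,\dots,w_j$ be the neighbors of $u$, and let $\beta_i=\beta_{uw_i}$. Changing $X_u$ from $-$ to $+$ changes the field that $u$ exerts on $w_i$ from $-\beta_i$ to $\beta_i$. Making these changes one at a time gives
\begin{equation}\label{eq:weitz}
L_u(G,h)=h_u+\sum_{i=1}^jg_i\big(L_{w_i}(G-u,h+b^{(i)})\big),
\qquad g_i(x)=\frac12\log\frac{\cosh(x+\beta_i)}{\cosh(x-\beta_i)}.
\end{equation}
Here $b^{(i)}$ equals $\beta_l$ at $w_l$ for $l<i$, equals $-\beta_l$ at $w_l$ for $l>i$, and vanishes elsewhere. We have $|g_i|\le|\beta_i|$ and $g_i'(x)=\sinh2\beta_i/(\cosh2x+\cosh2\beta_i)$. Therefore $|g_i'|\le\theta$ and $|g_i''|\le2\theta$.

We use induction on $|V|$. Part (a) follows by differentiating \eqref{eq:weitz}. For (b), we show that an arbitrary change of $h_v$ changes $L_u$ by at most $3\Gamma_G(u,v)$; pinning is the limit $h_v\to\pm\infty$. If $w_i=v$, the $i$th summand changes by at most $2|\beta_i|\le3\theta\,\Gamma_{G-u}(v,v)$. Otherwise it changes by at most $3\theta\,\Gamma_{G-u}(w_i,v)$, by induction. Now sum over $i$.

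For (c), we claim that $|L'|\le1/\delta$ and $|L''|\le2/\delta^3$ whenever $u$ has degree at most $d$. Each $w_i$ has degree at most $d$ in $G-u$, so induction gives
\[
|L'|\le1+\frac{d\theta}{\delta}=\frac1\delta,
\qquad
|L''|\le d\theta\left(\frac2{\delta^3}+\frac2{\delta^2}\right)\le\frac2{\delta^3}.
\]
If $u$ has degree $\Delta$, the same computation loses a factor of at most $3/2$.
\end{proof}

We also need a sampler whose running time is polynomial in $1/\delta$. It is obtained by integrating a covariance bound over the temperature, as in \cite{BD24,CE22,CCYZ25}. We include the calculation for our family.

\begin{lemma}\label{lem:sample}
A model in $\MM(\Delta,1-\delta)$ can be sampled within total variation distance $\xi\le1/2$ in expected time $(2/\delta)^{O(1)}(n+m)\log(n/\xi)$, where the constant is absolute.
\end{lemma}

\begin{proof}
Theorem~49 of \cite{CE22} states the following. Let $J$ be positive definite, and let $\mu_{\lambda,y}(x)\propto\mu(x)\exp(-\lambda\langle x,Jx\rangle+\langle y,x\rangle)$. Suppose that $\norm{\Cov(\mu_{\lambda,y})}_{\rm op}\le\alpha(\lambda)$ for all $\lambda\in[0,1]$ and $y\in\R^V$, and that the Glauber dynamics of every $\mu_{1,y}$ has modified log-Sobolev constant at least $\rho_0$. Then the constant for $\mu$ is at least $\rho_0\exp(-2\norm{J}_{\rm op}\int_0^1\alpha)$.

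Take $J=\mathrm{Id}+\frac12(\beta_{uv})_{u,v}$, which is positive definite with norm at most $2$. Then $\mu_{\lambda,y}$ is an Ising model with couplings $(1-\lambda)\beta$. In particular $\mu_{1,y}$ is a product measure, and $\rho_0=\Omega(1/n)$. Since $\tanh'\ge3/4$ on $[0,\artanh\theta]$,
\[
d\tanh\big((1-\lambda)|\beta_{uv}|\big)\le(1-\delta)(1-3\lambda/4)\le1-(\delta+\lambda)/3 .
\]
In any Ising model, $\Cov(X_u,a\cdot X)=(\tanh L)'(0)$. So \cref{lem:tree}(c) bounds the absolute row sums of the covariance matrix by $\alpha(\lambda)=5/(\delta+\lambda)$. The modified log-Sobolev constant of $\mu$ is therefore $\Omega(\delta^{20}/n)$.

Start the dynamics from a configuration $x$ with $x_vh_v\ge0$ for all $v$, so that $\mu(x)\ge e^{-3n}$. By entropy decay and Pinsker's inequality, $O(\delta^{-20}n\log(n/\xi))$ updates suffice in expectation. An update has expected cost $O(1+m/n)$.
\end{proof}

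\subsection{Influence maximization}

We use the formulation of \cite{CM24}. The weights always satisfy $\norm{a}_\infty\le1$.

\begin{definition}[Influence]
The influence of a pinning $\sigma_S\in\{\pm1\}^S$ is
\[
\Phi(S,\sigma_S)=\E[a\cdot X\mid X_S=\sigma_S]-\E[a\cdot X].
\]
\end{definition}

\noindent $k$-\infmax

\noindent\textbf{Input}: an Ising model, weights $a$, and an error $\eps>0$.

\noindent\textbf{Output}: a pinning of at most $k$ vertices whose influence is within $\eps$ of the largest influence of any such pinning.

\medskip
Randomized algorithms must succeed with probability at least $3/4$. In upper bounds, arithmetic operations, $\exp$ and $\log$ have unit cost. In our hard instances, all $\tanh\beta_{uv}$ and $\tanh h_v$ are rationals of polynomial length. These instances use non-uniform couplings and fields, as the families $\MM(\Delta,\gamma)$ allow. The randomized exponential time hypothesis (rETH) asserts that, for some $c>0$, no bounded-error randomized algorithm solves $3$-SAT on $N$ variables in time $O(2^{cN})$. Below, $f$ denotes an arbitrary computable function.

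\subsection{Main results}

\begin{theorem}[High Temperature]\label{thm:alg}
There is an absolute constant $C$ with the following property. Let $\Delta\ge3$, $\delta\in(0,1)$, $k\ge1$ and $\eps\in(0,1]$ be part of the input, and put $K=2k/(\delta\eps)$. Then $k$-{\infmax} on $\MM(\Delta,1-\delta)$ is solved by
\begin{enumerate}[(a)]
\item a randomized algorithm in time $O((n+m)\log^2(2n))\cdot K^{Ck}$;
\item a deterministic algorithm in time $O(n)\cdot K^{C(k+\delta^{-1}\log\Delta)}$.
\end{enumerate}
\end{theorem}

\begin{theorem}[Critical Temperature]\label{thm:critical}
Fix $\Delta\ge3$ and consider $k$-{\infmax} on $\MM(\Delta,1)$.
\begin{enumerate}[(a)]
\item For $\eps\le1$, a randomized algorithm solves it in time $(2n/\eps)^{O(k)}$. There is also a constant $C_\Delta$ such that the empty pinning is a solution whenever $\eps\ge C_\Delta k\sqrt n\log(2n)$.
\item Fix $\eta\in(0,1/2]$. Restricted to $a=\one$ and $\eps=n^{1/2-\eta}$, the problem is $\mathsf{W}[1]$-hard in the parameter $k$ under randomized reductions. Assuming rETH, this restriction has no randomized algorithm with running time $f(k)\,n^{o(k)}$.
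\end{enumerate}
\end{theorem}

\begin{theorem}[Low Temperature]\label{thm:low}
Assume $\mathsf{RP}\ne\mathsf{NP}$. For all $\Delta\ge3$ and $\delta>0$ there is $c>0$ such that, for every fixed $k\ge1$, no randomized polynomial-time algorithm solves $k$-{\infmax} on $\MM(\Delta,1+\delta)$ with $a=\one$ and $\eps=cn/k$.
\end{theorem}

\begin{theorem}[Optimality of the Exponent]\label{thm:optimal}
Assume rETH and fix $\Delta\ge3$. No randomized algorithm solves $k$-{\infmax} on $\MM(\Delta,1-\delta)$
\begin{enumerate}[(a)]
\item in time $f(k)\,(n/\eps)^{o(k)}$, for any fixed $\delta\in(0,1)$;
\item in time $f(k)\,(n/\delta)^{o(k)}$, when $\delta$ is part of the input, $a=\one$ and $\eps=1/2$.
\end{enumerate}
\end{theorem}

\section{Algorithmic Result}\label{sec:alg}

Until \cref{subsec:crit-alg}, the model lies in $\MM(\Delta,1-\delta)$, we have $\theta=(1-\delta)/d$, and all implicit constants are absolute. Write $\mu_s=\mu_{G,\beta,h+sa}$ and
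\[
F_{S,\sigma_S}(s)=\log\mu_s(X_S=\sigma_S).
\]
This is a difference of two log-partition functions, and differentiating them gives $\Phi(S,\sigma_S)=F_{S,\sigma_S}'(0)$. We replace the derivative by a difference quotient. Set
\[
t=\frac{\eps\delta^3}{40k},\qquad \zeta=\frac{\eps t}{96k^2},
\]
and note that $1/t$ and $1/\zeta$ are $K^{O(1)}$.

\begin{definition}[Tilted Influence, Interaction Graph]
The \emph{tilted influence} of a pinning is $\Phi^{(t)}(S,\sigma_S)=(F_{S,\sigma_S}(t)-F_{S,\sigma_S}(0))/t$. An \emph{interaction graph} is a graph $H$ on $V$ such that $\Gamma_G(u,v)\le\zeta$ whenever $u\ne v$ are not adjacent in $H$. For such a graph, put
\[
\Phi_H(S,\sigma_S)=\sum_{T\in\cc(H[S])}\Phi^{(t)}(T,\sigma_T).
\]
\end{definition}

The first of our two propositions says that $\Phi_H$ is close to $\Phi$. The second says that it can be maximized quickly.

\begin{proposition}\label{prop:approx}
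If $H$ is an interaction graph and $|S|\le k$, then $|\Phi(S,\sigma_S)-\Phi_H(S,\sigma_S)|\le\eps/4$ for all $\sigma_S$.
\end{proposition}

\begin{proposition}\label{prop:optimize}
Within either time bound of \cref{thm:alg}, one can find an interaction graph $H$ and a pinning that maximizes $\Phi_H$, among pinnings of at most $k$ vertices, up to error $\eps/2$.
\end{proposition}

\begin{proof}[Proof of \cref{thm:alg}]
Let $(\hat S,\hat\sigma)$ be the pinning found in \cref{prop:optimize}. For every pinning $(S,\sigma)$ with $|S|\le k$,
\[
\Phi(\hat S,\hat\sigma)\ge\Phi_H(\hat S,\hat\sigma)-\frac\eps4\ge\Phi_H(S,\sigma)-\frac{3\eps}4\ge\Phi(S,\sigma)-\eps.\qedhere
\]
\end{proof}

\subsection{Proof of \texorpdfstring{\cref{prop:approx}}{Proposition 3.2}}

Write $S=\{v_1,\dots,v_j\}$. Let $L_i(s)$ be the value of $L_{v_i}$ in the model $\mu_s$ with $v_1,\dots,v_{i-1}$ pinned according to $\sigma_S$. By the chain rule for probabilities,
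\begin{equation}\label{eq:chain}
F_{S,\sigma_S}(s)=\sum_{i=1}^jp\big(\sigma_{v_i}L_i(s)\big),\qquad p(x)=x-\log(2\cosh x).
\end{equation}
Note that $|p'|\le2$ and $|p''|\le1$. The proposition is the sum of the next two estimates.

\begin{lemma}
$|\Phi(S,\sigma_S)-\Phi^{(t)}(S,\sigma_S)|\le\eps/8$.
\end{lemma}

\begin{proof}
By \eqref{eq:chain} and \cref{lem:tree}(c), $|F''_{S,\sigma_S}|\le k\big(9/(4\delta^2)+6/\delta^3\big)\le10k/\delta^3$. Taylor's theorem bounds the error by $5kt/\delta^3=\eps/8$.
\end{proof}

\begin{lemma}
$|\Phi^{(t)}(S,\sigma_S)-\Phi_H(S,\sigma_S)|\le\eps/8$.
\end{lemma}

\begin{proof}
For each $T\in\cc(H[S])$, expand $F_{T,\sigma_T}$ as in \eqref{eq:chain}, using the order inherited from $S$. The term of a vertex $v_i\in T$ in this expansion differs from its term in $F_{S,\sigma_S}$ only in that the earlier vertices of $S\setminus T$ are not pinned. None of them is adjacent to $v_i$ in $H$. Pinning them one by one and applying \cref{lem:tree}(b), we see that the two terms differ by at most $2\cdot3\zeta k$. Hence
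\[
\Big|F_{S,\sigma_S}(s)-\sum_{T\in\cc(H[S])}F_{T,\sigma_T}(s)\Big|\le6k^2\zeta
\]
for every $s$. Using this at $s=0$ and $s=t$ bounds the error by $12k^2\zeta/t=\eps/8$.
\end{proof}

\subsection{Proof of \texorpdfstring{\cref{prop:optimize}}{Proposition 3.3}}

A \emph{cluster} is a nonempty set of at most $k$ vertices that is connected in $H$. A \emph{packing} is a family of clusters of total size at most $k$, any two of which are at distance at least $2$ in $H$. The packings are exactly the families $\cc(H[S])$ with $|S|\le k$.

\medskip
\noindent\textbf{Outline of the Algorithm}
\begin{enumerate}[Step 1.]
\item Build an interaction graph $H$ of maximum degree at most $D=K^{O(1)}$, and list its clusters (\cref{lem:step1}).
\item For each cluster $T$ and each $\sigma_T$, compute a number $\psi(T,\sigma_T)$ within $\eps/(4k)$ of $\Phi^{(t)}(T,\sigma_T)$ (\cref{lem:step2}). Give $T$ the weight $\max_{\sigma_T}\psi(T,\sigma_T)$.
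\item Find a packing of maximum total weight (\cref{lem:step3}).
\item Pin each cluster of this packing to an assignment that attains its weight.
\end{enumerate}

The output maximizes $\sum_{T\in\cc(H[S])}\psi(T,\sigma_T)$ exactly, and this function is everywhere within $\eps/4$ of $\Phi_H$. So the output has error at most $\eps/2$. It remains to implement the first three steps.

\begin{lemma}[Step 1]\label{lem:step1}
An interaction graph of maximum degree $K^{O(1)}$, and the list of its clusters, can be computed deterministically in time $nK^{O(1)}$.
\end{lemma}

\begin{proof}
Two distinct vertices are joined by at most $\frac32d^{\ell-1}$ paths of length $\ell$, so $\Gamma_G(u,v)\le3/(2d\delta)$ for $u\neq v$. If $d\ge2/(\delta\zeta)$, the edgeless graph is therefore an interaction graph. So we may assume $\Delta=K^{O(1)}$.

We use a truncated walk, in the manner of \cite{ST13}. Let $B$ be the matrix indexed by directed edges of $G$ that has entry $\theta$ in position $((v,w),(w,z))$ when $z\ne v$, and is zero elsewhere. Its row sums and column sums are at most $1-\delta$. Fix a vertex $u$. Let $x_1$ be the row vector with entry $\theta$ on each edge leaving $u$ and zero elsewhere, and let $x_{\ell+1}=x_\ell B$. Since paths are non-backtracking,
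\[
\Gamma_G(u,v)\le\sum_{\ell\ge1}\ \sum_{e\text{ entering }v}x_\ell(e)\quad(v\ne u),
\qquad\text{and}\qquad
\norm{x_\ell}_1\le\tfrac32(1-\delta)^\ell .
\]
The terms with $\ell>r:=\lceil\delta^{-1}\log(4/\delta\zeta)\rceil$ contribute at most $\zeta/2$.

Put $\zeta'=\delta\zeta/(2\Delta r)$, and let $[x]$ denote the vector $x$ with all entries smaller than $\zeta'$ set to zero. Compute $y_1=[x_1]$ and $y_{\ell+1}=[y_\ell B]$ for $\ell<r$. By induction, $0\le y_\ell\le x_\ell$ and, using the column sums, $\norm{x_\ell-y_\ell}_\infty\le\zeta'/\delta$. Each $y_\ell$ has at most $2/\zeta'$ nonzero entries, so the computation takes time $K^{O(1)}$.

Let $N_u$ be the set of heads of the edges in the supports of $y_1,\dots,y_r$. If $v\notin N_u\cup\{u\}$, then $\Gamma_G(u,v)\le r\Delta\zeta'/\delta+\zeta/2=\zeta$. Join distinct $u$ and $v$ in $H$ when both $v\in N_u$ and $u\in N_v$. Since $\Gamma_G$ is symmetric, $H$ is an interaction graph. Its degrees are at most $D=2r/\zeta'$.

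Finally, a cluster can be grown from any of its vertices by adding one neighbor at a time. So a vertex lies in at most $(kD)^{j-1}$ clusters of size $j$, and these can be listed in time $(kD)^{O(j)}$.\footnote{Thus the bound $nK^{O(1)}$ in the statement refers to $H$ together with this implicit description of the list. Writing all clusters out explicitly takes time $nK^{O(k)}$, which is within the bounds of Steps 2 and 3.}
\end{proof}

\begin{lemma}[Step 2]\label{lem:step2}
All the numbers $\psi(T,\sigma_T)$ can be computed within either time bound of \cref{thm:alg}.
\end{lemma}

\begin{proof}
There are $nK^{O(k)}$ pairs $(T,\sigma_T)$. Since $2\zeta/t\le\eps/(4k)$, it suffices to estimate each $F_{T,\sigma_T}(s)$, for $s\in\{0,t\}$, within $\zeta$.

\emph{Deterministic estimates.} By \eqref{eq:chain}, it suffices to estimate at most $k$ values $L_i(s)$, each within $\zeta/(2k)$. Unroll \eqref{eq:weitz} to depth $r'$, and at that depth replace each $L_w$ by the current field at $w$. Each replacement has error at most $2$, so the error at the root is at most $3(1-\delta)^{r'}$. We may take $r'=O(\delta^{-1}\log K)$. The cost of one estimate is then $k^{O(1)}\Delta^{O(r')}=K^{O(\delta^{-1}\log\Delta)}$.

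\emph{Randomized estimates.} The event $X_T=\sigma_T$ may be very rare, because the fields are unbounded. We therefore use the random variable
\[
Y=\mu_s\big(X_T=\sigma_T\mid X_{V\setminus T}\big),\qquad X\sim\mu_s,
\]
whose mean is $\mu_s(X_T=\sigma_T)$. The spins outside $T$ exert a field of size at most $2$ on each vertex of $T$. So $Y$ is always within a factor $e^{4k}$ of the value it would have without these fields, and $0\le Y\le e^{8k}\,\E Y$. By Hoeffding's inequality and a union bound, $n_0=K^{O(k)}\log(2n)$ independent samples from each of $\mu_0$ and $\mu_t$ estimate all the means within relative error $\zeta/2$, with probability at least $0.99$. The logarithms then have error at most $\zeta$.

The same samples serve all pairs $(T,\sigma_T)$. We generate them by \cref{lem:sample} with $\xi=1/(200n_0)$, in expected total time $(n+m)K^{O(k)}\log^2(2n)$, and we abort if $100$ times this bound is exceeded. Evaluating $Y$ costs $2^{O(k)}\sum_{u\in T}(1+\deg_Gu)$. Each vertex lies in $K^{O(k)}$ clusters, so all evaluations on one sample cost $(n+m)K^{O(k)}$. The total failure probability is at most $0.03$.
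\end{proof}

\begin{lemma}[Step 3]\label{lem:step3}
A packing of maximum weight can be found in time $n(kD)^{O(k)}$.
\end{lemma}

\begin{proof}
We explore a search tree whose nodes are packings, starting from the empty packing, and return the heaviest packing seen. At a node $\PP$, call a cluster $T\notin\PP$ \emph{available} if $\PP\cup\{T\}$ is a packing. For each size $j$ that occurs among the available clusters, choose a heaviest available cluster $T_j$ of that size. Let $U$ consist of $\bigcup_jT_j$ and its neighbors in $H$. The children of $\PP$ are the packings $\PP\cup\{T\}$ such that $T$ is available and meets $U$.

Suppose that $\PP$ is a proper subfamily of an optimal packing $\PP^*$. We claim that some child of $\PP$ is contained in an optimal packing. This is clear if a member of $\PP^*\setminus\PP$ meets $U$. Otherwise, take any $T\in\PP^*\setminus\PP$ and replace it by $T_{|T|}$. The new cluster is available, and it is at distance at least $2$ from all members of $\PP^*\setminus\PP$. So we obtain a packing of no smaller weight, and it contains the child $\PP\cup\{T_{|T|}\}$. This proves the claim, and hence the search visits an optimal packing.

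Since $|U|\le k^2(D+1)$, at most $k^2(D+1)(kD)^{j-1}\le(2k^2D)^j$ children of a node add a cluster of size $j$. There are $2^k$ sequences of positive integers with sum at most $k$, so the tree has at most $(4k^2D)^k$ nodes. Each node is processed in time $n(kD)^{O(k)}$ by scanning the clusters.
\end{proof}

\subsection{Proof of \texorpdfstring{\cref{thm:critical}(a)}{Theorem 2.5(a)}}\label{subsec:crit-alg}

\begin{lemma}\label{lem:perturb}
For $\eps\le1$, the problem $k$-{\infmax} on $\MM(\Delta,1)$ with error $\eps$ reduces to the problem on $\MM(\Delta,1-\delta)$ with error $\eps/2$, where $\delta=\eps/(32n^2)$. The graph and the weights are unchanged.
\end{lemma}

\begin{proof}
Multiply every $\tanh\beta_{uv}$ by $1-\delta$. Each coupling changes by at most $4\delta/(3d)$, so the log-weight of a configuration changes by at most $n\delta$. All probabilities, conditional or not, change by a factor of at most $e^{2n\delta}$. Hence every influence changes by at most $2n(e^{2n\delta}-1)\le8n^2\delta=\eps/4$.
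\end{proof}

We may assume $k\le n$, so \cref{lem:perturb} and \cref{thm:alg}(a) give the running time $(2n/\eps)^{O(k)}$.

For the second assertion we use \cite[Theorem~1]{BGJ+26}. It states that, on a connected $N$-vertex graph with all degrees between $3$ and $\Delta$, the first time $\mathsf T$ at which the non-backtracking random walk from a given vertex repeats a vertex satisfies $\E\mathsf T=O_\Delta(\sqrt N\log N)$. Each component of $G$ is a subgraph of a connected $\Delta$-regular graph with at most $2^\Delta n$ vertices. To see this, repeatedly take two copies and join the two copies of each vertex of degree less than $\Delta$. Running the walk in that graph, with $\theta=1/d$, gives
\[
\sum_v\Gamma_G(u,v)\le1+\frac\Delta d\sum_{\ell\ge1}\Pr(\mathsf T>\ell)=O_\Delta(\sqrt n\log(2n)).
\]
By \eqref{eq:chain} and \cref{lem:tree}(a), $|\Phi(S,\sigma_S)|\le2k\max_u\sum_v\Gamma_G(u,v)$ whenever $|S|\le k$. \qed

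\section{Hardness Results}\label{sec:hardness}

In this section $\Delta$ and a rational $\theta\in(0,1)$ are fixed, and $b=\artanh\theta$. Implicit constants may depend on them. We write $|\cdot|$ for the number of vertices of a graph or model, and $M$ for the sum of all spins. Our reductions have two components.

\begin{definition}[Circuit]
A \emph{circuit} $\CC$ is a model in $\MM(\Delta,d\theta)$ together with a set $I$ of \emph{switches}, which have degree $1$, a nonempty set $U$ of \emph{outputs}, which have degree $2$, and signs $c_o\in\{\pm1\}$ for $o\in U$. For $Y\subseteq I$, let $x^Y\in\{\pm1\}^I$ be positive exactly on $Y$, and put
\[
\val(Y)=\frac1{|U|}\sum_{o\in U}c_o\,\E[X_o\mid X_I=x^Y].
\]
We call $Y\subseteq I$ \emph{$\xi$-optimal} if $|Y|=k$ and $\val(Y)\ge\val(Y')-\xi$ for all $Y'\subseteq I$ of size $k$.
\end{definition}

For a graph $A$, let $\chi_A(u)=\sum_v\E[X_uX_v]$, computed in the model on $A$ with all couplings equal to $b$ and no field.

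\begin{definition}[Amplifier]
An \emph{amplifier} of \emph{gain} $\chi$ is a graph $A$ of maximum degree at most $\Delta$, with a root $r$ of degree at most $d$, such that
\[
\chi_A(r)=\chi\qquad\text{and}\qquad\max_u\chi_A(u)\le1.01\,\Delta\theta\chi .
\]
\end{definition}

The last inequality limits what can be gained by pinning inside an amplifier. The next two propositions say that strong amplifiers can be found, and that they turn a coarse solution of $k$-{\infmax} into an accurate solution for a circuit.

\begin{proposition}\label{prop:exist}
Suppose $d\theta\ge1$. There are a constant $c_1>0$ and a randomized algorithm that, given a sufficiently large even $N$, runs in time $N^{O(1)}$ and with probability at least $0.99$ outputs an amplifier with $N-1$ vertices and gain
\[
\chi\ge c_1\sqrt N\ \text{ if }d\theta=1,\qquad\qquad\chi\ge c_1N\ \text{ if }d\theta>1 .
\]
\end{proposition}

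\begin{proposition}\label{prop:amplify}
Suppose $1\le d\theta\le1.02$ and $\xi\in(0,1]$. Let $\CC$ be a circuit with at least $k$ switches, and let $A$ be an amplifier of gain $\chi\ge800|\CC|/(\theta\xi)$. In polynomial time one can construct a model in $\MM(\Delta,d\theta)$ with
\[
n=|\CC|+(d|I|+|U|)\,|A|
\]
vertices such that every solution of $k$-{\infmax} with $a=\one$ and $\eps\le\theta\xi\chi/200$ pins exactly a $\xi$-optimal set of switches.
\end{proposition}

We first deduce the hardness theorems and then prove the propositions.

\subsection{Proof of \texorpdfstring{\cref{thm:critical}(b) and \cref{thm:optimal}}{Theorems 2.5(b) and 2.7}}

Deciding whether a $q$-vertex graph has a $k$-clique is $\mathsf{W}[1]$-hard, and under rETH it has no randomized $f(k)\,q^{o(k)}$-time algorithm \cite{CHKX06,CFK+15}. Both statements hold for regular graphs, by the following reduction from \cite[Chapter~13]{CFK+15}. If the maximum degree is $j$, take $j$ copies of the graph, and for each vertex $v$ add $j-\deg v$ new vertices adjacent to all copies of $v$. The result is $j$-regular, and no new vertex lies in a triangle.

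\begin{lemma}\label{lem:clique}
Let $Q$ be a regular graph with $q$ vertices and at least one edge. In time $q^{O(1)}$ one can construct a circuit with switch set $V(Q)$, and a number $\xi\in(0,1]$ with $1/\xi=q^{O(1)}$, such that the following holds. If $Q$ has a $k$-clique, then every $\xi$-optimal set is a $k$-clique.
\end{lemma}

\begin{proof}
Let $\ell=\lceil\log_2q\rceil+1$. Join each switch to the root of its own complete binary tree of depth $\ell-1$. All these edges have coupling $b$, and all these vertices have field $0$. For each edge $ss'$ of $Q$, choose a leaf $v$ in the tree of $s$ and a leaf $v'$ in the tree of $s'$, using no leaf twice. Add two outputs for this edge, each joined to both $v$ and $v'$ with a small coupling $\tau\in(0,b]$. One output has field $-b$ and sign $+1$. The other has field $b$ and sign $-1$. All degrees are at most $3$.

Condition on $X_I=x=x^Y$, where $|Y|=k$. Given $z=X_v+X_{v'}$, the signed sum of the two outputs has mean
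\[
\tanh(\tau z-b)-\tanh(\tau z+b)=-\frac{2\sinh2b}{\cosh2\tau z+\cosh2b}=\alpha_0+\alpha_1X_vX_{v'},
\]
where $\alpha_0$ depends only on $b$ and $\tau$, and
\[
\alpha_1=\frac{\sinh2b}{1+\cosh2b}-\frac{\sinh2b}{\cosh4\tau+\cosh2b}=\Theta(\tau^2)
\]
is positive.

Without the outputs, the trees would be independent, and a leaf of the tree of $s$ would have mean $\theta^\ell x_s$. Summing out one pair of outputs multiplies the weight of a configuration by $2(\cosh2\tau z+\cosh2b)$, which is a constant times $1+O(\tau^2)$. There are at most $q^2$ pairs. So if $q\tau\le1$, then $\E[X_vX_{v'}\mid X_I=x]=\theta^{2\ell}x_sx_{s'}+O(q^2\tau^2)$.

Let $d_Q$ be the degree of $Q$, and let $e(Y)$ be the number of edges inside $Y$. Then $\sum_{ss'\in E(Q)}x_sx_{s'}=|E(Q)|-2d_Qk+4e(Y)$. Consequently
\[
|U|\val(Y)=\alpha_2+\alpha_1\big(4\theta^{2\ell}e(Y)+O(q^4\tau^2)\big),
\]
where $\alpha_2$ does not depend on $Y$. Choose $\tanh\tau=q^{-C'}$, with an integer constant $C'$ so large that the term $O(q^4\tau^2)$ is at most $\theta^{2\ell}$ in absolute value. Then the value of a $k$-clique exceeds that of any $k$-set that is not a clique by at least $2\alpha_1\theta^{2\ell}/q^2$. This is at least an inverse polynomial in $q$, and we let $\xi$ be a smaller inverse power of $q$.
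\end{proof}

\begin{proof}[Proof of \cref{thm:critical}(b)]
Let $\theta=1/d$. Given $Q$ and $k\le q$, take $\CC$ and $\xi$ from \cref{lem:clique}, take an amplifier from \cref{prop:exist}, and apply \cref{prop:amplify}. The resulting model has $n\le\Delta|\CC|N$ vertices. Since $|\CC|$ and $1/\xi$ are polynomial in $q$, we can choose $N=q^{O(1/\eta)}$ so that
\[
c_1\sqrt N\ge\frac{800|\CC|}{\theta\xi}
\qquad\text{and}\qquad
n^{1/2-\eta}\le\sqrt{\Delta|\CC|}\;N^{1/2-\eta}\le\frac{\theta\xi c_1\sqrt N}{200}.
\]
Solve $k$-{\infmax} with $a=\one$ and $\eps=n^{1/2-\eta}$, and accept if the pinned set is a $k$-clique of $Q$. This never accepts wrongly. If $Q$ has a $k$-clique, it accepts with probability at least $0.99\cdot3/4>2/3$. The reduction takes polynomial time and preserves $k$, so both claims follow.
\end{proof}

\begin{proof}[Proof of \cref{thm:optimal}]
Part (b) follows from \cref{lem:perturb} and the case $\eta=1/2$ of \cref{thm:critical}(b).

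For (a), fix a positive rational $\theta\le(1-\delta)/d$ and use the circuit of \cref{lem:clique} itself, so that $n=|\CC|$. Give weight $1$ to each switch, weight $c_o/(4|U|)$ to each output $o$, and weight $0$ to the other vertices. Make the field at each switch so negative that it is positive with probability at most $\xi/(100n^2)$, whatever the other spins are. Under any pinning, further conditioning all unpinned switches to be negative then changes $\E[a\cdot X]$ by at most $\xi/50$.

Let $Y$ be the set of switches pinned to $+$. After the further conditioning, $\E[a\cdot X]$ is within $1/4$ of $2|Y|-|I|$. If $|Y|=k$, it equals $2k-|I|+\val(Y)/4$. Since $\xi/8+2\xi/50<\xi/4$, a solution with error $\eps=\xi/8$ pins a $\xi$-optimal set. As $n/\eps=q^{O(1)}$, the lower bound for cliques applies.
\end{proof}

\subsection{Proof of \texorpdfstring{\cref{thm:low}}{Theorem 2.6}}

We use the following form of the hardness of approximate counting. It is the zero-field case of Theorem~2 of \cite{SS14}, with the strengthening stated after that theorem.

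\begin{theorem}[\cite{SS14}]\label{thm:SS}
Suppose $d\theta>1$ and $\mathsf{RP}\ne\mathsf{NP}$. There is $c_0>0$ such that no randomized polynomial-time algorithm estimates $\log Z$ within $c_0q$ for the model with all couplings equal to $-b$ and no field on $q$-vertex $\Delta$-regular graphs.
\end{theorem}

\begin{proof}[Proof of \cref{thm:low}]
Fix a rational $\theta$ with $1<d\theta\le\min\{1+\delta,1.02\}$, and take an instance of \cref{thm:SS}. Order its vertices $v_1,\dots,v_q$ so that each vertex, other than the first of its component, has an earlier neighbor. The probability of the all-plus configuration determines $Z$. It is the product of the numbers
\[
p_i=\Pr(X_{v_i}=+\mid X_{v_1}=\dots=X_{v_{i-1}}=+)\ge(1+e^{2\Delta b})^{-1}.
\]
For the first vertex of a component, $p_i=1/2$ by symmetry. Every other $p_i$ is the marginal of a vertex of degree at most $d$ in a model from $\MM(\Delta,d\theta)$. Hence there is a rational $\zeta=\zeta(\Delta,\theta)\in(0,1)$ for which it suffices to solve the following task: given such a model $Q$ and such a vertex $v$, estimate $x=\E X_v$ within $2\zeta$. For this, it is enough to distinguish $x\le y-\zeta$ from $x\ge y+\zeta$ for each of the constantly many $y\in\zeta\mathbb Z\cap(-1,1)$.

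A \emph{probe} on $(Q,v)$ consists of a copy of $Q$, an output $o$ with field $2b$ and sign $+1$, and a switch $s$. The edges $so$ and $ov$ have coupling $b$. Summing out $Q$ adds the field $z=\artanh(\theta x)\in[-b,b]$ at $o$. So changing the switch from $-$ to $+$ increases $\E X_o$ by
\[
\varphi(x)=\tanh(3b+z)-\tanh(b+z).
\]
Since $3b+z>b+z\ge0$, we have $\varphi'<0$ on $[-1,1]$. By compactness, $\varphi'\le-c_2$ there for a constant $c_2\in(0,1]$.

Let $\CC$ be the disjoint union of $k$ probes on $(Q,v)$ and $k$ probes on a single vertex of mean $y$. If $Y$ consists of $i$ switches of the first kind and $k-i$ of the second, then
\[
\val(Y)=\val(\emptyset)+\frac{i\varphi(x)+(k-i)\varphi(y)}{2k}.
\]
Put $\xi=c_2\zeta/5$. If $x\le y-\zeta$, every $\xi$-optimal set has $i\ge3k/5$. If $x\ge y+\zeta$, every $\xi$-optimal set has $i\le2k/5$. So a $\xi$-optimal set distinguishes the two cases.

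Apply \cref{prop:exist,prop:amplify} with an even $N=O(|\CC|)$ large enough that $N\ge|\CC|$ and $c_1N\ge800|\CC|/(\theta\xi)$. The resulting model has $n\le3k\Delta N$ vertices. With $c=\theta\xi c_1/(600\Delta)$, we have $cn/k\le\theta\xi\chi/200$. An algorithm for $k$-{\infmax} with error $cn/k$ therefore distinguishes the two cases with probability at least $2/3$. Repeating each test $O(\log q)$ times and taking majorities contradicts \cref{thm:SS}.
\end{proof}

\subsection{Proof of \texorpdfstring{\cref{prop:exist}}{Proposition 4.3}}

We begin with the consequence of the GHS inequality that also underlies submodularity in \cite{BKM19}. Infinite fields stand for pinnings.

\begin{lemma}\label{lem:ghs}
In the model on a graph $A$ with all couplings equal to $b$ and fields $g\in[-\infty,\infty]^{V(A)}$,
\[
\E_gM\le\sum_{u:\,g_u>0}\chi_A(u)\tanh g_u .
\]
If $g$ vanishes outside a single vertex $u$, then $\E_gM=\chi_A(u)\tanh g_u$.
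\end{lemma}

\begin{proof}
By continuity we may take $g$ finite. The second claim follows from $e^{g_uX_u}\propto1+X_u\tanh g_u$ and spin-flip symmetry. In a ferromagnet $\E_gM$ is increasing in $g$, so for the first claim we may assume $g\ge0$. On this orthant, all second partial derivatives of $g\mapsto\E_gM$ are nonpositive by the GHS inequality \cite{GHS70}. The function vanishes at $0$, so it is subadditive there. Now apply the second claim to each coordinate.
\end{proof}

The order $\sqrt N$ in the next lemma is known for critical models on random regular graphs; see \cite{CCYZ25} and the limit theorem of Prodromidis and Sly \cite{PS26}. We give a short direct proof of the bound that we need.

\begin{lemma}\label{lem:susc}
Let $R$ be a uniformly random $\Delta$-regular graph on $N$ vertices, where $N$ is large and even. With probability at least $0.995$, the quantity $\max_u\chi_R(u)$ is $\Omega(\sqrt N)$ if $d\theta=1$, and is $\Omega(N)$ if $d\theta>1$.
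\end{lemma}

\begin{proof}
Suppose first that $d\theta>1$. The correlation $\E[X_uX_v]$ is the probability that $u$ and $v$ are connected in the random-cluster model with parameters $p=1-e^{-2b}$ and $2$. That model dominates independent bond percolation with parameter $p/(2-p)=\theta$ \cite[Chapters 1 and 3]{Gri06}. For fixed $\theta>1/d$, percolation on $R$ has a component of size $\Omega(N)$ with probability tending to one \cite{Goe01,ABS04}. Hence $\sum_u\chi_R(u)=\Omega(N^2)$ with probability tending to one.

Now let $\theta=1/d$. For a vertex $x$, put $w(x)=\sum_{C\ni x}\theta^{|C|}$, where the sum is over the cycles of $R$ through $x$. Let $W=\sum_xw(x)=\sum_C|C|\,\theta^{|C|}$. Counting cycles in the configuration model gives
\[
\E W=\frac12\sum_{\ell=3}^N\prod_{i=0}^{\ell-1}\frac{\Delta(N-i)}{\Delta N-2i-1}
\le\sum_{\ell\ge3}\exp\left(-\frac{(\ell-1)(\ell-2)}{2\Delta N}\right)=O(\sqrt N).
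\]
Here we bounded the factor with $i=0$ by $2$, and each other factor by $e^{-(i-1)/(\Delta N)}$. The configuration model is simple with probability bounded away from zero, and is then uniform \cite{Bol80}. By Markov's inequality, there is a constant $C'$ such that $W\le C'\sqrt N$ with probability at least $0.995$. Fix such a graph $R$.

For an edge set $F$, let $\partial F$ be its set of odd-degree vertices. For $u\neq v$, the high-temperature expansion reads
\[
\E[X_uX_v]=\sum_{\partial F=\{u,v\}}\theta^{|F|}\Big/\sum_{\partial F=\emptyset}\theta^{|F|}.
\]
Let $\nu$ be the distribution on sets $F$ with $\partial F=\emptyset$ given by $\nu(F)\propto\theta^{|F|}$. For a cycle $C$, the injection $F\mapsto F\setminus C$ shows that $\nu(F\supseteq C)\le\theta^{|C|}$. An even edge set that touches $x$ contains a cycle through $x$, so $\nu(F\text{ touches }x)\le w(x)$. In the numerator, keep only those $F$ in which the component of $u$ is a path from $u$ to $v$. This gives
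\[
\E[X_uX_v]\ge\sum_{P:u\to v}\theta^{|P|}\,\nu(F\text{ touches no vertex of }P)
\ge\sum_{\substack{P:u\to v\\|P|\le\ell_0}}\theta^{|P|}\Big(1-\sum_{x\in P}w(x)\Big),
\]
where $\ell_0=\lfloor\sqrt N/(8C')\rfloor$.

For $1\le\ell\le\ell_0$, choose $x_0,\dots,x_\ell$ uniformly among the $N\Delta d^{\ell-1}$ non-backtracking walks of length $\ell$. Since $R$ is regular, each segment of this walk is again uniform. In particular $\E\,w(x_i)=W/N$. If the walk is not a path, then some segment goes once around a cycle. For a given starting index, this has probability at most $\sum_C2|C|/(N\Delta d^{|C|-1})\le2W/N$. Summing the last display over ordered pairs $u\ne v$ therefore yields
\[
\sum_u\chi_R(u)\ge\frac{N\Delta}d\sum_{\ell=1}^{\ell_0}\left(1-\frac{2\ell W}N-\frac{(\ell+1)W}N\right)\ge\frac{N\ell_0}2 .\qedhere
\]
\end{proof}

\begin{proof}[Proof of \cref{prop:exist}]
Sample $R$ from the configuration model by rejection. For every ordered pair $(u,r)$ of adjacent vertices, estimate $\chi_{R-u}(r)$ within $1$. This quantity is the mean of $X_rM\in[-N,N]$ in a zero-field ferromagnet, and such models can be sampled in polynomial time at every temperature \cite{JS93,RW99}. So these steps take polynomial time and succeed with probability at least $0.995$.

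Choose the pair with the largest estimate, and output $A=R-u$ with root $r$. The root has degree $d$. Put $\chi=\chi_A(r)$. Then $\chi_{R-v}(w)\le\chi+2$ for all adjacent $v,w$. Pinning $v$ to $+$ puts the field $b$ on each of its neighbors, so \cref{lem:ghs} gives
\[
\chi_R(v)=\E[M\mid X_v=+]\le1+\theta\sum_{w\sim v}\chi_{R-v}(w)\le1+\Delta\theta(\chi+2)
\]
for every vertex $v$. Together with \cref{lem:susc}, this gives the required lower bound on $\chi$. In particular $\chi$ is large, so the right side is at most $1.01\,\Delta\theta\chi$. Finally, $\chi_A(v)\le\chi_R(v)$ by Griffiths' inequalities.
\end{proof}

\subsection{Proof of \texorpdfstring{\cref{prop:amplify}}{Proposition 4.4}}

Put $\lambda=\theta/100$ and $\rho=d\chi\tanh2b$. We extend $\CC$ using copies of $A$ that have couplings $b$ and, unless stated otherwise, no field.
\begin{itemize}
\item Join each switch to the roots of $d$ new copies of $A$, with coupling $b$. Give each of these roots the field $b$.
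\item Join each output $o$ to the root of one new copy of $A$, with coupling $c_o\artanh(\lambda/|U|)$.
\item Make the field at each switch so negative that it is positive with probability at most $1/(2n^2)$, whatever the other spins are.
\end{itemize}
The model lies in $\MM(\Delta,d\theta)$ and has the stated size. We will see that turning a switch on earns $\rho$. A pin inside an amplifier earns less, because $\tanh2b=2\theta/(1+\theta^2)$ and $\theta\le0.51$ give
\begin{equation}\label{eq:margin}
\chi\le\max_u\chi_A(u)\le1.01\cdot\frac\Delta{2d}\,(1+\theta^2)\,\rho\le0.96\,\rho .
\end{equation}

Consider a pinning $(S,\sigma_S)$ with $|S|\le k$, and let $Y$ be the set of switches that it pins to $+$. Under this pinning, $X_I=x^Y$ with probability at least $1-1/(2n)$. Conditioning on this event changes the mean of $M$ by at most $1$, and the vertices of $\CC$ contribute at most $|\CC|$ in absolute value. So, up to an error of $2|\CC|$, we may condition on $X_I=x^Y$ and count only the spins in the copies of $A$.

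Given all spins of $\CC$, the copies are independent. The total field at the root of a copy attached to a switch is $2b$ if the switch is in $Y$, and is $0$ otherwise. The field at the root of the copy attached to an output $o$ is $c_oX_o\artanh(\lambda/|U|)$. At most $k-|Y|$ pins lie inside the copies. Thus \cref{lem:ghs} and \eqref{eq:margin} give
\begin{equation}\label{eq:upper}
\E[M\mid X_S=\sigma_S]\le|Y|\rho+0.96\,(k-|Y|)\,\rho+\lambda\chi+2|\CC| .
\end{equation}

If $|Y|=k$, there are no other pins, and the equality in \cref{lem:ghs} applies to every copy. Moreover, by spin-flip symmetry, summing out a copy attached to an output does not change the distribution on $\CC$. Hence
\begin{equation}\label{eq:pure}
\big|\E[M\mid X_S=\sigma_S]-k\rho-\lambda\chi\val(Y)\big|\le2|\CC|\qquad\text{if }|Y|=k.
\end{equation}

The hypotheses say that $4|\CC|$ and $\eps$ are both at most $\lambda\xi\chi/2$. Since $|\val|\le1$, \eqref{eq:upper} and \eqref{eq:pure} show that a pinning with $|Y|<k$ falls short of the optimum by at least
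\[
0.04\,\rho-2\lambda\chi-4|\CC|\ge(0.04-2.5\lambda)\chi>\eps .
\]
So every solution has $|Y|=k$ and $S=Y$. For any other $k$-set $Y'\subseteq I$, \eqref{eq:pure} now gives
\[
\lambda\chi\big(\val(Y')-\val(Y)\big)\le\eps+4|\CC|\le\lambda\xi\chi .
\]
Thus $Y$ is $\xi$-optimal. \qed

\begin{thebibliography}{CMMS24}
\small

\bibitem[ABS04]{ABS04} N.~Alon, I.~Benjamini, and A.~Stacey. Percolation on finite graphs and isoperimetric inequalities. \emph{Ann. Probab.} 32, 2004.

\bibitem[BD24]{BD24} R.~Bauerschmidt and B.~Dagallier. Log-Sobolev inequality for near critical Ising models. \emph{Comm. Pure Appl. Math.} 77, 2024.

\bibitem[BGJ+26]{BGJ+26} F.~Bencs, L.~A. Goldberg, M.~Jenssen, M.~Jerrum, G.~Pete, G.~Regts, and Y.~Yin. On the self-intersection time of non-backtracking random walks. arXiv:2608.09729, 2026.

\bibitem[BKM19]{BKM19} G.~Bresler, F.~Koehler, and A.~Moitra. Learning restricted Boltzmann machines via influence maximization. \emph{STOC}, 2019.

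\bibitem[Bol80]{Bol80} B.~Bollob\'as. A probabilistic proof of an asymptotic formula for the number of labelled regular graphs. \emph{European J. Combin.} 1, 1980.

\bibitem[CCYZ25]{CCYZ25} X.~Chen, Z.~Chen, Y.~Yin, and X.~Zhang. Rapid mixing at the uniqueness threshold. \emph{STOC}, 2025. Corrected version: arXiv:2411.03413.

\bibitem[CE22]{CE22} Y.~Chen and R.~Eldan. Localization schemes: a framework for proving mixing bounds for Markov chains. \emph{FOCS}, 2022. Full version: arXiv:2203.04163.

\bibitem[CFK+15]{CFK+15} M.~Cygan, F.~V. Fomin, \L.~Kowalik, D.~Lokshtanov, D.~Marx, M.~Pilipczuk, M.~Pilipczuk, and S.~Saurabh. \emph{Parameterized Algorithms}. Springer, 2015.

\bibitem[CHKX06]{CHKX06} J.~Chen, X.~Huang, I.~A. Kanj, and G.~Xia. Strong computational lower bounds via parameterized complexity. \emph{J. Comput. System Sci.} 72, 2006.

\bibitem[CLV20]{CLV20} Z.~Chen, K.~Liu, and E.~Vigoda. Rapid mixing of Glauber dynamics up to uniqueness via contraction. \emph{FOCS}, 2020.

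\bibitem[CM24]{CM24} Z.~Chen and E.~Mossel. Influence maximization in Ising models. \emph{ITCS}, LIPIcs 287, 30:1--30:14, 2024. arXiv:2309.05206.

\bibitem[CMMS24]{CMMS24} B.~Chin, A.~Moitra, E.~Mossel, and C.~Sandon. The power of an adversary in Glauber dynamics. \emph{COLT}, 2024.

\bibitem[GHS70]{GHS70} R.~B. Griffiths, C.~A. Hurst, and S.~Sherman. Concavity of magnetization of an Ising ferromagnet in a positive external field. \emph{J. Math. Phys.} 11, 1970.

\bibitem[Goe01]{Goe01} A.~Goerdt. The giant component threshold for random regular graphs with edge faults. \emph{Theoret. Comput. Sci.} 259, 2001.

\bibitem[Gri06]{Gri06} G.~Grimmett. \emph{The Random-Cluster Model}. Springer, 2006.

\bibitem[G\v{S}V20]{GSV20} A.~Galanis, D.~\v{S}tefankovi\v{c}, and E.~Vigoda. The complexity of approximating averages on bounded-degree graphs. \emph{FOCS}, 2020. arXiv:2004.09238.

\bibitem[JS93]{JS93} M.~Jerrum and A.~Sinclair. Polynomial-time approximation algorithms for the Ising model. \emph{SIAM J. Comput.} 22, 1993.

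\bibitem[KKT03]{KKT03} D.~Kempe, J.~Kleinberg, and \'E.~Tardos. Maximizing the spread of influence through a social network. \emph{KDD}, 2003.

\bibitem[LL18]{LL18} C.~W. Lynn and D.~D. Lee. Maximizing activity in Ising networks via the TAP approximation. \emph{AAAI}, 2018.

\bibitem[MR10]{MR10} E.~Mossel and S.~Roch. Submodularity of influence in social networks: from local to global. \emph{SIAM J. Comput.} 39, 2010.

\bibitem[Pei26]{Pei26} Y.~R. Pei. Critical and near-critical influence bounds for ferromagnetic Ising models. arXiv:2609.20866, 2026.

\bibitem[PS26]{PS26} K.-I. Prodromidis and A.~Sly. Distribution of the magnetization of the critical Ising model on sparse random graphs. arXiv:2603.28702, 2026.

\bibitem[RW99]{RW99} D.~Randall and D.~Wilson. Sampling spin configurations of an Ising system. \emph{SODA}, 1999.

\bibitem[SS14]{SS14} A.~Sly and N.~Sun. Counting in two-spin models on $d$-regular graphs. \emph{Ann. Probab.} 42, 2014. Numbering as in arXiv:1203.2602.

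\bibitem[ST13]{ST13} D.~A. Spielman and S.-H. Teng. A local clustering algorithm for massive graphs and its application to nearly linear time graph partitioning. \emph{SIAM J. Comput.} 42, 2013.

\bibitem[Wei06]{Wei06} D.~Weitz. Counting independent sets up to the tree threshold. \emph{STOC}, 2006.

\end{thebibliography}

\end{document}
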